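\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tj}{\mathtt{j}}
\newcommand{\tk}{\mathtt{k}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\PP}{\overline{\mathbb{P}}}
\newcommand{\CL}{\mathbf{C}_{\mathcal{L}}}

\begin{document}

\title{Annihilators of cell $2$-representations revisited}
\author{Claude}
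\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the theorem of Mazorchuk and Miemietz that the image of a fiat $2$-category
under a cell $2$-representation is $\cJ$-simple. The argument rests on adjunction and on the splitting of
surjections onto projective modules. It needs no description of the indecomposable objects or the morphism
spaces of the cell $2$-representation.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Cell $2$-representations were introduced by Mazorchuk and Miemietz in \cite{MM1} as categorical counterparts of
Kazhdan-Lusztig cell modules. For a left cell $\cL$ of a fiat $2$-category, the $2$-representation $\CL$ is
built from one simple module, indexed by the Duflo involution of $\cL$. The main theorem of \cite{MM2},
stated there as Theorems~1 and~19, determines which $2$-morphisms act on $\CL$ as zero:

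\begin{theorem}[Mazorchuk--Miemietz]\label{thmmain}
For every fiat $2$-category $\cC$, every two-sided cell $\cJ$ of $\cC$ and every left cell $\cL\subset\cJ$, the
quotient $\cC/\Ker(\CL)$ is $\cJ$-simple.
\end{theorem}

The proof in \cite{MM2} first constructs a $\cJ$-simple quotient of $\cC$ and then shows that the cell
$2$-representation of this quotient is equivalent to $\CL$. The comparison relies on the structure theory of
$\CL$ from \cite[Proposition~17(b), Lemmas~19 and~21]{MM1}, namely a description of its indecomposable objects,
a dimension formula for its morphism spaces, and a fullness statement.

Later results concern simple transitive $2$-representations with apex $\cJ$. Chan and Mazorchuk obtain
$\cJ$-simplicity of the image under an extra hypothesis in \cite[Proposition~6]{CM}. Mackaay, Mazorchuk,
Miemietz, Tubbenhauer and Zhang treat all such representations of quasi fiab bicategories in
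\cite[Proposition~4.22]{MMMTZ}, as part of their study of coalgebra $1$-morphisms. To deduce
Theorem~\ref{thmmain} from these results, one must first know that $\CL$ is simple transitive with apex $\cJ$.
This is usually read off from the second model of $\CL$ given in \cite[Subsection~6.5]{MM2}. However, the
identification of the two models in \cite[Proposition~22]{MM2} uses both Theorem~\ref{thmmain} and the
structure theory just mentioned.

The proof given here requires neither this structure theory nor a second model. It comes from one observation,
valid for every indecomposable $1$-morphism $\rG$: {\em a $2$-ideal which does not contain $\id_{\rG}$ annihilates
the simple module $L_{\rG}$}. Indeed, if a $2$-morphism acts non-trivially on $L_{\rG}$, then adjunction turns it
into one which acts by a surjection onto $L_{\rG}$, and hence by a split surjection onto the projective cover of
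$L_{\rG}$. The splitting puts $\id_{\rG}$ into the ideal.

This observation is an analogue, for $2$-morphisms, of the criterion for $\rF\,L_{\rG}\neq 0$ in
\cite[Lemma~12]{MM1}. The device of studying an ideal through its morphisms to or from the unit is well known
for tensor ideals. It goes back to Andr\'e and Kahn \cite{AK}, see also Coulembier's
\cite[Theorem~3.1.1]{Co}. That there is a greatest ideal containing a given collection of identities and no
others is also known, see \cite[Subsection~6.2]{MM2} and \cite[2.3.1]{CEO}, but we do not need it as an input.
No result of the papers cited so far is used in the proof.

The paper is organized as follows. Section~\ref{s2} recalls the definitions. Section~\ref{s3} contains the
proof of Theorem~\ref{thmmain}. Section~\ref{s4}, on which the proof does not depend, records some consequences
and, for completeness, verifies that the data entering the definition of $\CL$ exist.

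\section{Fiat $2$-categories and cell $2$-representations}\label{s2}

\subsection{Fiat $2$-categories}\label{s2.1}

Our notation is that of \cite{MM2}. The symbols $\circ_0$ and $\circ_1$ stand for horizontal and vertical
composition, and we put $\rF(\alpha):=\id_{\rF}\circ_0\alpha$ and $\alpha_{\rF}:=\alpha\circ_0\id_{\rF}$.

Throughout, $\cC$ is a {\em fiat} $2$-category over an arbitrary field $\Bbbk$. Thus $\cC$ is a $\Bbbk$-linear
$2$-category with finitely many objects and indecomposable identity $1$-morphisms. Each $\cC(\ti,\tj)$ is additive
and idempotent split, with finite dimensional morphism spaces and finitely many isomorphism classes of
indecomposables. Finally, there is an object preserving weak involutive anti-autoequivalence $*$ such that each
$1$-morphism $\rH$ is left adjoint to $\rH^*$. As $\rH^{**}\cong\rH$, it is also right adjoint to $\rH^*$. So,
for $\rH\in\cC(\tj,\tk)$, there are $\varepsilon:\rH^*\circ\rH\to\one_{\tj}$ and
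$\eta:\one_{\tk}\to\rH\circ\rH^*$ with
\begin{equation}\label{eq1}
\rH(\varepsilon)\circ_1\eta_{\rH}=\id_{\rH}.
\end{equation}
In particular, $\rH$ is a direct summand of $\rH\circ\rH^*\circ\rH$.

\subsection{Cells and $2$-ideals}\label{s2.2}

For indecomposable $1$-morphisms, $\rF\leq_L\rG$ means that $\rG$ is isomorphic to a summand of some
$\rH\circ\rF$, and $\rF\leq_J\rG$ means that $\rG$ is isomorphic to a summand of some $\rH\circ\rF\circ\rH'$. The
equivalence classes of these preorders are the {\em left} and {\em two-sided cells}. As in the construction
of $\CL$ in \cite{MM2}, all cells are non-zero.

A {\em $2$-ideal} $\cI$ is a family of subspaces of the spaces of $2$-morphisms which is stable under horizontal
and vertical composition, on both sides, with arbitrary $2$-morphisms. An example is the {\em annihilator}
$\Ker(\mathbf{M})$ of a $2$-representation $\mathbf{M}$, formed by all $\alpha$ with $\mathbf{M}(\alpha)=0$.

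If $\rF\leq_J\rG$, then $\id_{\rG}$ factors through some $\id_{\rH}\circ_0\id_{\rF}\circ_0\id_{\rH'}$. Hence a
$2$-ideal $\cI$ contains the identities either of all members of a two-sided cell $\cJ$ or of none. In the second
case we say that $\cI$ {\em avoids} $\cJ$. Then $\cJ$ remains a two-sided cell of $\cC/\cI$. Indeed,
indecomposable $1$-morphisms have local endomorphism algebras, so those which do not become zero in $\cC/\cI$
stay indecomposable and pairwise non-isomorphic, and keep their multiplicities in compositions.

The quotient $\cC/\cI$ is {\em $\cJ$-simple} if $\cI$ avoids $\cJ$ and each non-zero $2$-ideal of $\cC/\cI$
contains $\id_{\rF}$ for some $\rF\in\cJ$. Taking preimages in $\cC$, this says exactly that $\cI$ is maximal
among the $2$-ideals avoiding $\cJ$.

\subsection{Principal $2$-representations}\label{s2.3}

For $\ti\in\cC$, the {\em principal abelian} $2$-representation $\PP_{\ti}$ assigns to $\tj$ the category
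$\PP_{\ti}(\tj)$ of formal cokernels of morphisms in $\cC(\ti,\tj)$, with $\cC$ acting by composition on the left.
By the standard properties of this construction (see \cite{Fr}), $\PP_{\ti}(\tj)$ is equivalent to the category of
finite dimensional modules over a finite dimensional algebra, and $\rF\mapsto P_{\rF}:=(0\to\rF)$ is an equivalence
from $\cC(\ti,\tj)$ to its full subcategory of projectives. We use this equivalence to identify $2$-morphisms with
maps between projectives. Then $\rH\,P_{\rF}=P_{\rH\circ\rF}$, and the component of a $2$-morphism $\alpha$ at
$P_{\rF}$ is $\alpha_{\rF}$. If $\rF$ is indecomposable, then $P_{\rF}$ has a unique maximal submodule, and
$L_{\rF}$ denotes the corresponding simple quotient.

Each $1$-morphism has adjoints on both sides, so it acts as an exact functor. For a $2$-morphism
$\beta:\rK\to\one_{\tj}$ and a map $f:X\to Y$ in $\PP_{\ti}(\tj)$, naturality of $\beta$ reads
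\begin{equation}\label{eq2}
\beta_Y\circ\rK(f)=f\circ\beta_X.
\end{equation}
For an object $X$, we write $(\PP_{\ti})_X$ for the additive $2$-subrepresentation formed by the direct summands
of all objects $\rF\,X$, where $\rF$ is a $1$-morphism.

\subsection{Cell $2$-representations}\label{s2.4}

Let $\cL$ be a left cell and $\ti$ the common source of its members. We take the definition of $\CL$ from
\cite[Subsection~4.4]{MM2}. The {\em Duflo involution} $\rG=\rG_{\cL}$ is the member of $\cL$ for which
$P_{\one_{\ti}}$ has a quotient $N$ with socle $L_{\rG}$ such that
\begin{equation}\label{eq3}
\rF\,(N/L_{\rG})=0\qquad\text{for all }\rF\in\cL.
\end{equation}
In particular, $\rG\in\cC(\ti,\ti)$. The {\em cell $2$-representation} is $\CL:=(\PP_{\ti})_Q$, where
$Q:=\rG\,L_{\rG}$. Note that $\CL$ is contained in $(\PP_{\ti})_{L_{\rG}}$.

\section{Annihilators of cell $2$-representations}\label{s3}

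We prove Theorem~\ref{thmmain} in the following form.

\begin{theorem}\label{thm2}
Let $\cL$ be a left cell contained in a two-sided cell $\cJ$ of $\cC$. Then $\Ker(\CL)$ avoids $\cJ$ and contains
every $2$-ideal which avoids $\cJ$.
\end{theorem}

Each half of this statement comes from one application of \eqref{eq2}.

\begin{lemma}\label{lem3}
Let $\rG\in\cC(\ti,\tj)$ be indecomposable and let $\cI$ be a $2$-ideal with $\id_{\rG}\notin\cI$. Then $\cI$
annihilates $(\PP_{\ti})_{L_{\rG}}$.
\end{lemma}

\begin{proof}
Put $L:=L_{\rG}$ and let $\pi:P_{\rG}\tto L$ be the projection. Take $\alpha:\rF\to\rH$ in $\cI$, where
$\rF,\rH\in\cC(\tj,\tk)$, and consider its adjoint
\begin{displaymath}
\beta:=\varepsilon\circ_1\rH^*(\alpha):\rK\to\one_{\tj},\qquad\text{where }\rK:=\rH^*\circ\rF.
\end{displaymath}
Then $\beta$ and $\beta_{\rG}$ belong to $\cI$. The map $\beta_{\rG}:P_{\rK\circ\rG}\to P_{\rG}$ is not surjective,
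for otherwise it would split, giving $\id_{\rG}\in\cI$. Its image therefore lies in the unique maximal submodule of
$P_{\rG}$, and \eqref{eq2} yields
\begin{displaymath}
\beta_L\circ\rK(\pi)=\pi\circ\beta_{\rG}=0.
\end{displaymath}
As $\rK(\pi)$ is surjective, $\beta_L=0$. By \eqref{eq1} we have $\alpha=\rH(\beta)\circ_1\eta_{\rF}$, so
$\alpha_L=0$.

Thus $\cI$ vanishes at $L$. It then vanishes at every $\rF'\,L$, and hence at the summands of these objects, because
$\alpha_{\rF'\,L}=(\alpha_{\rF'})_L$ and $\alpha_{\rF'}\in\cI$ whenever $\alpha\in\cI$.
\end{proof}

\begin{lemma}\label{lem4}
The Duflo involution $\rG=\rG_{\cL}$ acts on $\CL$ as a non-zero functor.
\end{lemma}

\begin{proof}
Let $p:P_{\one_{\ti}}\tto N$ be the projection. The non-zero map $P_{\rG}\tto L_{\rG}\hookrightarrow N$ lifts along
$p$ to some $\gamma:\rG\to\one_{\ti}$. By \eqref{eq2},
\begin{displaymath}
\gamma_N\circ\rG(p)=p\circ\gamma\neq 0,
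\end{displaymath}
so $\rG\,N\neq 0$. Now \eqref{eq3} and exactness give $Q=\rG\,L_{\rG}\cong\rG\,N\neq 0$. By \eqref{eq1}, $Q$ is a
summand of $\rG\,(\rG^*\,Q)$. Hence $\rG$ does not annihilate the object $\rG^*\,Q$ of $\CL$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm2} and~\ref{thmmain}]
Let $\rG=\rG_{\cL}\in\cJ$. By Lemma~\ref{lem4}, $\id_{\rG}\notin\Ker(\CL)$, so $\Ker(\CL)$ avoids $\cJ$. By
Lemma~\ref{lem3}, any $2$-ideal avoiding $\cJ$ annihilates $(\PP_{\ti})_{L_{\rG}}$ and hence also $\CL$. This proves
Theorem~\ref{thm2}. In particular, $\Ker(\CL)$ is maximal among the $2$-ideals avoiding $\cJ$, which is the
claim of Theorem~\ref{thmmain}.
\end{proof}

\section{Consequences and complements}\label{s4}

\subsection{The $\cJ$-simple quotient}\label{s4.1}

Keep the notation of Theorem~\ref{thm2} and put $\cK:=\Ker(\CL)$. The first claim below recovers
\cite[Theorem~15]{MM2}, which was an ingredient of the original proof.

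\begin{corollary}\label{cor5}
\leavevmode
\begin{enumerate}
\item[(i)] $\cK$ is the only $2$-ideal with $\cJ$-simple quotient. In particular, it does not depend on the choice of
$\cL\subset\cJ$.
\item[(ii)] For every $\rF\in\cJ$, say with source $\tj$, the annihilator of $(\PP_{\tj})_{L_{\rF}}$ equals $\cK$.
\item[(iii)] $\cK$ is stable under $*$. Hence $\cC/\cK$ is fiat, once the objects whose identity $1$-morphism has
become zero are discarded.
\end{enumerate}
\end{corollary}

\begin{proof}
Claim~(i) holds because the greatest element of a poset is its only maximal element.

For the remaining claims, note that $\rF\in\cJ$ implies $\rF^*\in\cJ$, by \eqref{eq1} applied to $\rF$ and $\rF^*$.
The annihilator in~(ii) contains $\cK$ by Lemma~\ref{lem3}. It avoids $\cJ$, since
\begin{displaymath}
\Hom(P_{\one_{\tj}},\rF^*\,L_{\rF})\cong\Hom(P_{\rF},L_{\rF})\neq 0
\end{displaymath}
shows that $\rF^*\,L_{\rF}\neq 0$. So it equals $\cK$.

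Finally, the $2$-ideal $\{\alpha:\alpha^*\in\cK\}$ avoids $\cJ$ and thus lies in $\cK$. If $\alpha\in\cK$, then
$\alpha^{**}\in\cK$, as these differ by composition with isomorphisms. Therefore $\alpha^*\in\cK$. The other
axioms of a fiat $2$-category pass to the quotient, and claim~(iii) follows.
\end{proof}

\subsection{Existence of Duflo involutions}\label{s4.2}

The definition of $\CL$ presupposes a pair $(\rG,N)$ as in Subsection~\ref{s2.4}. Its existence and uniqueness, as
well as the fact that $Q\neq 0$, are due to \cite[Proposition~17]{MM1}. See also \cite[Theorem~A.5.1]{CEO}.
Section~\ref{s3} applies to any such pair, so uniqueness plays no role for us. We include a proof of existence to
keep the paper self-contained.

Fix $\rF\in\cL$. Since $\rF\,P_{\one_{\ti}}=P_{\rF}\neq 0$, we may choose a quotient $N$ of $P_{\one_{\ti}}$ of minimal
length such that $\rF\,N\neq 0$. If $N$ had two different simple submodules $S$ and $S'$, it would embed into
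$N/S\oplus N/S'$, which the exact functor $\rF$ annihilates. So $N$ has a simple socle, say $L_{\rG}$. By
minimality $\rF\,(N/L_{\rG})=0$, and \eqref{eq3} follows as each member of $\cL$ is a summand of some $\rH\circ\rF$.

It remains to see that $\rG\in\cL$. The module $\rF\,L_{\rG}\cong\rF\,N$ is a non-zero quotient of $P_{\rF}$. Hence
there are surjections $P_{\rF\circ\rG}\tto\rF\,L_{\rG}\tto L_{\rF}$, so $\rF$ is a summand of $\rF\circ\rG$. Moreover,
\begin{displaymath}
\Hom(P_{\rF^*\circ\rF},L_{\rG})\cong\Hom(P_{\rF},\rF\,L_{\rG})\neq 0,
\end{displaymath}
so $\rG$ is a summand of $\rF^*\circ\rF$. Thus $\rG\leq_L\rF\leq_L\rG$.

\subsection{The second model}\label{s4.3}

Following \cite[Subsection~6.5]{MM2}, recent papers such as \cite{MMV} define the cell $2$-representation as
$\mathbf{N}/\mathbf{I}$. Here $\mathbf{N}$ is the additive $2$-subrepresentation of $\cC(\ti,{}_-)$ generated by $\cL$,
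and $\mathbf{I}$ is its greatest $\cC$-stable ideal containing no $\id_{\rF}$ with $\rF\in\cL$.

For this model the analogue of Theorem~\ref{thm2} is formal, and presumably familiar to experts. A $2$-ideal
avoiding $\cJ$ restricts to a $\cC$-stable ideal of $\mathbf{N}$ contained in $\mathbf{I}$, so it annihilates
$\mathbf{N}/\mathbf{I}$. Also, any $\rF\in\cL$ acts non-trivially, being a summand of $\rF\circ(\rF^*\circ\rF)$.
On its own this does not prove Theorem~\ref{thmmain}, since the work has moved into the identification of
$\mathbf{N}/\mathbf{I}$ with $\CL$. Together with Theorem~\ref{thm2}, it shows that the two models have the same
annihilator without any comparison between them.

\end{document}
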